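\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{itemsep=1pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\B}{\mathcal B}

\begin{document}

\begin{frontmatter}

\title{Every Increasing Sublinear Function Is an Additive Representation Function Almost Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $A\subseteq\Nzero$, write $r_1(A,n)$ and $r_2(A,n)$ for the numbers of ordered and unordered representations of $n$ as a sum of two elements of $A$. Answering a question of S\'ark\"ozy and S\'os, Kuang and Wang found one increasing function $f\to\infty$, of order $\log\log n$, and a set $A$ such that $|r_1(A,n)-f(n)|=1$ for all but $x^{15/16+o(1)}$ integers $n\le x$. We strengthen this in two ways.
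\begin{itemize}
\item First, for \emph{every} nondecreasing $f:\Nzero\to\Nzero$ with $f(n)=o(n)$, there is a set $A$ such that $r_1(A,n)=2f(n)$ and $r_2(A,n)=f(n)$ on a set of density $1$. The range $o(n)$ is best possible.
\item Secondly, if $f(n)=n^{o(1)}$, then $x^{1/2+o(1)}$ exceptions up to $x$ suffice, and the exponent $1/2$ is optimal. For arbitrary nondecreasing $f$ and a given $N$, there is a set with $O(\sqrt{Nf(N)}(\log N)^3)$ exceptions up to $N$, which is optimal apart from the logarithms. In general no single set satisfies this bound for all $N$.
\end{itemize}
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Nzero=\{0,1,2,\ldots\}$. For $A\subseteq\Nzero$ and $n\in\Nzero$, put
\[
r_1(A,n)=|\{(a,a')\in A^2:a+a'=n\}|,\qquad
r_2(A,n)=|\{(a,a')\in A^2:a+a'=n,\ a\le a'\}|.
\]
Then $r_2(A,n)=\lceil r_1(A,n)/2\rceil$. As is customary in this subject, \emph{increasing} is used in the weak sense. For a set $Z$ of integers we write $Z(x)=|Z\cap[0,x]|$.

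It has long been known that these functions cannot be very regular. For infinite $A$, neither of them is eventually constant, by results of Erd\H{o}s and Tur\'an~\cite{ErdosTuran} and Dirac~\cite{Dirac}. Erd\H{o}s and Fuchs~\cite{ErdosFuchs} showed that the partial sums of $r_1(A,n)$ cannot stay too close to a linear function. Adapting their method, Erd\H{o}s and S\'ark\"ozy~\cite{ErdosSarkozy} proved that if $f$ is eventually increasing, $f(n)\to\infty$ and $f(n)=o(n/(\log n)^2)$, then no set $A$ satisfies $r_1(A,n)=f(n)+o(f(n)^{1/2})$.

Much more is possible when a thin set of integers $n$ is ignored. Erd\H{o}s~\cite{Erdos1992} reported a construction, with S\'ark\"ozy and Szemer\'edi, of a set with $r_2(A,n)=1$ for all but $O_\varepsilon(x^{1/2+\varepsilon})$ integers $n\le x$. Erd\H{o}s and Freud~\cite{ErdosFreud} treated the finite analogue, with $O(N^{1/2})$ exceptions in $[1,N]$. S\'ark\"ozy and S\'os~\cite{SarkozySos} constructed sets for which $r_2(A,n)$ takes finitely many given values with equal densities. Chen and Tang~\cite{ChenTang} allowed arbitrary rational densities, and Fang, Kiss, Niu and S\'andor~\cite{FKNS} allowed real ones. These results concern bounded functions. For unbounded functions, S\'ark\"ozy and S\'os asked whether the Erd\H{o}s--S\'ark\"ozy theorem can fail in this setting.

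\begin{problem}[S\'ark\"ozy--S\'os {\cite[Problem 3.3]{SarkozySos}}]\label{prob}
Are there an eventually increasing function $f$, with $f(n)\to\infty$ and $f(n)=o(n/(\log n)^2)$, and a set $A$ such that $r_1(A,n)=f(n)+o(f(n)^{1/2})$ along a set of density $1$?
\end{problem}

Kuang and Wang~\cite[Theorem 1.4]{KuangWang} recently showed that there are. They constructed a particular odd-valued function $f(n)=O(\log\log n)$ and a set $A$ such that $|r_1(A,n)-f(n)|=1$ for all but $O(x^{15/16}(\log\log x)^2)$ integers $n\le x$. Our main result shows that $f$ can be prescribed arbitrarily, in a range larger than that of Problem~\ref{prob}, and that no error term is needed. Given $A$ and $f:\Nzero\to\Nzero$, define the \emph{exceptional set}
\[
E=E_{A,f}=\{n\in\Nzero:r_1(A,n)\ne2f(n)\}.
\]
Note that $r_2(A,n)=f(n)$ for every $n\notin E$.

\begin{theorem}\label{thm:main}
Let $f:\Nzero\to\Nzero$ be increasing with $f(n)=o(n)$. Then there is an infinite set $A\subseteq\Nzero$ such that
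\[
r_1(A,n)=2f(n)\qquad\text{and}\qquad r_2(A,n)=f(n)
\]
on a set of density $1$. If $f(n)=O(n^\alpha)$ with $0\le\alpha<1$, then $A$ can be chosen so that $E(x)=O(x^{1-(1-\alpha)^2/6})$.
\end{theorem}

For a real-valued $f$, we may change finitely many values and apply the theorem to $\lfloor(f+1)/2\rfloor$. This answers Problem~\ref{prob} for all admissible functions.

\begin{corollary}
For every eventually increasing real function $f$ with $f(n)\to\infty$ and $f(n)=o(n)$, there is a set $A$ such that $|r_1(A,n)-f(n)|\le1$ on a set of density $1$.
\end{corollary}

We next ask how small the exceptional set can be. Put $f(-1)=0$, and let $J(x)$ be the number of $n\in[0,x]$ with $f(n)>f(n-1)$. Clearly $J(x)\le f(x)$.

\begin{theorem}\label{thm:steps}
There is an absolute constant $C$ with the following property. For every increasing $f:\Nzero\to\Nzero$ and every $0<\beta<1$, there is an infinite set $A\subseteq\Nzero$ such that, for all integers $x\ge2$,
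\[
E(x)\le\bigl(x^\beta+x^{1-\beta}f(x)J(x)\bigr)\exp\bigl(C\sqrt{\log x}\bigr).
\]
\end{theorem}

For $f(n)=O(\log\log n)$, the choice $\beta=1/2$ replaces the exponent $15/16$ of Kuang and Wang by $1/2$. If the set may depend on the range considered, then the factor $J(x)$ is unnecessary.

\begin{theorem}\label{thm:finite}
For every increasing $f:\Nzero\to\Nzero$ and every integer $N\ge2$, there is a set $A\subseteq\Nzero$ such that
\[
E(N)=O\bigl(\sqrt{Nf(N)}\,(\log N)^3\bigr),
\]
with an absolute implied constant.
\end{theorem}

Our last theorem shows in what sense these results are sharp.

\begin{theorem}\label{thm:lower}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every increasing $f:\Nzero\to\Nzero$, every $A\subseteq\Nzero$ and every integer $N\ge1$,
\[
E(4N)\ge\min\bigl\{N/2,\sqrt{Nf(N)}\bigr\}.
\]
\item Let $g:\Nzero\to[0,\infty)$ be increasing with $\limsup g(n)/n>0$. Then there is an unbounded increasing $f:\Nzero\to\Nzero$ with $f\le g$ such that no set $A$ satisfies $r_1(A,n)=2f(n)+o(n)$ along a set of density $1$.
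\item There is an increasing $f:\Nzero\to\Nzero$, with $1\le f(n)\le\sqrt n$ for $n\ge1$, such that no set $A$ satisfies $E(x)\le x^{1/2+o(1)}f(x)^\theta$ with a fixed $0\le\theta<1$.
\end{enumerate}
\end{theorem}

By (ii), the condition $f(n)=o(n)$ in Theorem~\ref{thm:main} cannot be replaced by any weaker growth condition. By (i), Theorem~\ref{thm:finite} is optimal up to logarithms whenever $f(N)=O(f(\lfloor N/4\rfloor))$ and $f(N)\le N$. By (iii), the set in Theorem~\ref{thm:finite} cannot in general be made independent of $N$. Finally, (i) and Theorem~\ref{thm:steps} with $\beta=(1+\alpha)/2$ give the following.

\begin{corollary}\label{cor:optimal}
Let $0\le\alpha<1$, and let $f:\Nzero\to\Nzero$ be increasing with $f(n)=n^{\alpha+o(1)}$ and $J(x)=x^{o(1)}$. Then some set $A$ has $E(x)=x^{(1+\alpha)/2+o(1)}$, and every set $A$ has $E(x)\ge x^{(1+\alpha)/2-o(1)}$.
\end{corollary}

For $\alpha=0$ the hypothesis on $J$ is automatic. Moreover, every unbounded increasing function of size $n^{\alpha+o(1)}$ is asymptotically equal to one covered by the corollary, obtained by rounding its large values down to the sequence $\lfloor e^{\sqrt k}\rfloor$. We do not determine the best exponent attainable by a single infinite set when $f$ has many jumps. For $f(n)=\lfloor n^\alpha\rfloor$ with $0<\alpha<1$, our results place it between $(1+\alpha)/2$ and $\min\{1/2+\alpha,\,1-(1-\alpha)^2/6\}$.

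\subsection{Proof overview}

All three constructions start from a tiling $X\oplus D=\Nzero$, meaning that each $n\in\Nzero$ is uniquely the sum of an element of $X$ and an element of $D$. Tilings obtained by splitting digits are classical (see de Bruijn~\cite{deBruijn}), and digit splitting also underlies \cite{FKNS,KuangWang}. Kuang and Wang superimpose many different tilings. We use many translates of a single one. If the sets $w+D$, $w\in W$, are disjoint and $Y$ is their union, then $n$ has exactly $W(n)$ representations in $X+Y$. We take $A=X\cup Y$. It remains to make $W(n)=f(n)$ for most $n$ while keeping $X+X$ and $Y+Y$ small.

\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:main}.}
Ideally $W$ would consist of the jumps of $f$. We move each jump to the right until it reaches a fixed set $S$ and its translate of $D$ avoids the earlier ones. The set $S$ has slowly growing gaps, but $S+S$ has density zero. We choose $D$ infinite, so that $X+X$ has density zero, but so sparse that $S+S+D+D$ still has density zero. The assumption $f(n)=o(n)$ ensures that the moves affect few integers.

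\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:steps}.}
We split the digits into long blocks, so that $X+X$ and $D\pm D$ are not much larger than $X$ and $D$. A jump of height $k$ is realized by a translate of the first $k$ elements of $X$. These translates of $D$ are automatically disjoint, so we only pay for interactions between different jumps.

\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:finite}.}
Here $X$ is an interval of length $Q$ and $D=Q\Nzero$, as in the case $f=1$ of \cite{ErdosFreud}. We must move the jumps to a sparse grid so that they become distinct modulo $Q$. For a random $Q$, a second moment estimate shows that at each scale only a few clusters of jumps have to move far. This step resembles the analysis of linear probing with pairwise independent hashing~\cite{PPR}.

\medskip
\noindent\textbf{Notation.}
We write $F\ll G$ for $F=O(G)$, and $\|y\|$ for the distance from $y$ to the nearest integer. For $U\subseteq\Nzero$, let $\B(U)$ be the set of nonnegative integers whose binary digits vanish at all positions outside $U$. Thus $\B(U)\oplus\B(\Nzero\setminus U)=\Nzero$. For $0<\delta<1$, put
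\[
V_\delta=\Nzero\cap\bigcup_{k\ge0}\bigl[k^2,\ k^2+\lfloor\delta(2k+1)\rfloor\bigr).
\]
Uniformly in $\delta$, the set $V_\delta\cap[0,m)$ has $\delta m+O(\sqrt m)$ elements and is a union of $O(\sqrt m)$ intervals of integers.

\section{Proof of Theorem \ref{thm:main}}

We begin with the identity on which all the constructions rest.

\begin{lemma}\label{lem:tiling}
Let $X\oplus D=\Nzero$ and $W\subseteq\Nzero$, and suppose that the sets $w+D$, $w\in W$, are pairwise disjoint. Put $Y=W+D$ and $A=X\cup Y$. Then
\[
r_1(A,n)=2W(n)\qquad\text{for every }n\notin(X+X)\cup(Y+Y).
\]
\end{lemma}

\begin{proof}
For such $n$, each ordered representation belongs to exactly one of $X\times Y$ and $Y\times X$. By disjointness, those in $X\times Y$ correspond bijectively to the triples $(a,w,d)\in X\times W\times D$ with $a+d=n-w$. There is exactly one such triple for each $w\in W$ with $w\le n$.
\end{proof}

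\begin{lemma}\label{lem:digits}
Suppose that $U\cap[0,m)$ has $v$ elements and is a union of $\rho$ intervals of integers. Then each of $\B(U)+\B(U)$ and $\B(U)-\B(U)$ meets at most $2^{v+\rho}$ residue classes modulo $2^m$.
\end{lemma}

\begin{proof}
Take the intervals to be disjoint. Modulo $2^m$, the set $\B(U)$ is a sum of $\rho$ arithmetic progressions, where an interval of $\ell$ positions contributes a progression with $2^\ell$ terms. The sumset and the difference set of this progression have fewer than $2^{\ell+1}$ elements each.
\end{proof}

The next lemma chooses $W$ greedily inside a given set $S$.

\begin{lemma}\label{lem:greedy}
Let $D,S\subseteq\Nzero$ both contain $0$, and let $f:\Nzero\to\Nzero$ be increasing. There is a set $W\subseteq S$ such that the sets $w+D$, $w\in W$, are pairwise disjoint and the following holds for all positive integers $x,g$. If $S$ meets $(n-g,n]$ for every integer $0\le n\le x$, then
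\[
|\{0\le n\le x:W(n)\ne f(n)\}|\le2g\,f(x)\cdot(D-D)(x).
\]
\end{lemma}

\begin{proof}
Go through the elements $s\in S$ in increasing order. Put $s$ into $W$ if fewer than $f(s)$ elements have been chosen so far and $s+D$ is disjoint from their translates of $D$. Since $f$ is increasing, $W(n)\le f(n)$ for all $n$.

Suppose that $n\le x$ and $W(n)<f(n)$. Let $s$ be the largest element of $S\cap[0,n]$, so that $W(s)=W(n)$. If $W(s)<f(s)$, then $s$ was either chosen or rejected because of an overlap. In both cases $s=w+e$ with $w\in W\cap[0,x]$ and $e\in(D-D)\cap[0,x]$, which leaves at most $f(x)\cdot(D-D)(x)$ possibilities for $s$. Otherwise $f(s)<f(n)$, so $f$ has a jump in $[0,x]$ that lies after $s$ and before the next element of $S$. This happens for at most $f(x)$ values of $s$. Each $s$ arises from at most $g$ integers $n$, and the bound follows.
\end{proof}

We now construct a set with short gaps and a small sumset. Call an increasing function $h:\Nzero\to\Nzero$ \emph{slow} if $h(0)=0$ and
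\[
h(m)-h(j)\le\tfrac35(m-j)+1\qquad(m\ge j\ge0).
\]
A slow function satisfies $h(j)\le j$ for all $j$.

\begin{lemma}\label{lem:net}
Let $h$ be slow. There is a set $S\subseteq\Nzero$ such that, for every $m$, the set $S$ meets $(n-2^{h(m)},n]$ for all integers $0\le n<2^m$, and
\[
|(S+S)\cap[0,2^m)|\ll2^{m-h(h(m))}.
\]
\end{lemma}

\begin{proof}
Let $S_j$ be the set of multiples of $2^{h(j)}$ in $[2^j,2^{j+1})$, and let $S=\{0\}\cup\bigcup_{j\ge0}S_j$. The first assertion follows by rounding down. Since $h$ is slow, comparison with a geometric series gives
\begin{equation}\label{eq:S}
|S\cap[0,2^m)|=1+\sum_{j<m}2^{j-h(j)}\ll2^{m-h(m)}.
\end{equation}
Consider the sums $s+s'$ with $s\in S_j$, $s'\in S$ and $s'\le s$. If $s'\ge2^{h(j)}$, then $s+s'$ is a multiple of $2^{h(h(j))}$ below $2^{j+2}$. By \eqref{eq:S}, the number of pairs with $s'<2^{h(j)}$ is $O(2^{j-h(j)}2^{h(j)-h(h(j))})$. So there are $O(2^{j-h(h(j))})$ such sums in all. Since $h(h(m))-h(h(j))\le\frac9{25}(m-j)+2$, summing over $j<m$ proves the lemma.
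\end{proof}

\begin{proposition}\label{prop:general}
Let $f:\Nzero\to\Nzero$ be increasing, let $h$ be slow, and let $V\subseteq\Nzero$. Suppose that $V\cap[0,m)$ has $v=v(m)$ elements and is a union of $\rho=\rho(m)$ intervals of integers. There is a set $A\supseteq\B(\Nzero\setminus V)$ such that, for all $m$ and all integers $1\le x<2^m$,
\[
E(x)\ll2^{\rho}\Bigl(2^{m-v}+2^{m+v-h(h(m))}+2^{v+h(m)}f(x)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $X=\B(\Nzero\setminus V)$ and $D=\B(V)$. Take $S$ from Lemma~\ref{lem:net}, then $W$ from Lemma~\ref{lem:greedy}, and define $Y$ and $A$ as in Lemma~\ref{lem:tiling}. Lemma~\ref{lem:digits} gives
\[
(X+X)(x)\le2^{m-v+\rho+1},\qquad(D\pm D)(x)\le2^{v+\rho}.
\]
As $Y+Y\subseteq(S+S)+(D+D)$, we have $(Y+Y)(x)\ll2^{m-h(h(m))+v+\rho}$. By Lemma~\ref{lem:greedy} with $g=2^{h(m)}$, we have $W(n)\ne f(n)$ for $O(2^{h(m)+v+\rho}f(x))$ integers $n\le x$. The result now follows from Lemma~\ref{lem:tiling}.
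\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon_m=f(2^m)/2^m$, so that $\varepsilon_m\to0$. Choose a slow function $h$ that tends to infinity so slowly that $4^{h(m)}\varepsilon_m\to0$. Choose integers $p_1<p_2<\cdots$ with $p_{k+1}\ge p_k+3$ and $h(h(p_k))\ge6k$, and let $V=\bigcup_k\{p_k,p_k+1\}$. Then
\[
v(m)\to\infty,\qquad v(m)\le\tfrac13h(h(m)),\qquad\rho(m)\le\tfrac12(v(m)+1).
\]
For $2^{m-1}\le x<2^m$, Proposition~\ref{prop:general} yields
\[
\frac{E(x)}x\ll2^{-v(m)/2}+2^{-h(h(m))/2}+4^{h(m)}\varepsilon_m\longrightarrow0.
\]

Now suppose that $f(n)=O(n^\alpha)$. Put $\gamma=\frac35(1-\alpha)$ and $\delta=\gamma^2/2$, and take $h(j)=\lfloor\gamma j\rfloor$ and $V=V_\delta$. Proposition~\ref{prop:general} gives
\[
E(x)\le x^{o(1)}\bigl(x^{1-\delta}+x^{1+\delta-\gamma^2}+x^{\delta+\gamma+\alpha}\bigr)\le x^{1-\delta+o(1)},
\]
because $\gamma+\gamma^2<1-\alpha$. Finally, $\delta=\frac9{50}(1-\alpha)^2>\frac16(1-\alpha)^2$. In both cases $\Nzero\setminus V$ is infinite, and hence so is $A$.
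\end{proof}

\section{Proof of Theorem \ref{thm:steps}}

Let $X=\B(V_\beta)$ and $D=\B(\Nzero\setminus V_\beta)$. Let $u_1<u_2<\cdots$ be the finite or infinite sequence of integers $u\ge0$ with $f(u)>f(u-1)$, and put $k_i=f(u_i)-f(u_i-1)$. Let $X_i$ consist of the $k_i$ smallest elements of $X$, and let $\ell_i\ge0$ be the least integer with $X_i\subseteq[0,2^{\ell_i})$. Increasing $\ell$ by one at most doubles $|X\cap[0,2^\ell)|$, so
\begin{equation}\label{eq:li}
|X\cap[0,2^{\ell_i})|\le2k_i.
\end{equation}

Put $w_0=-1$. For $i\ge1$, let $w_i$ be the least integer $w\ge\max\{u_i,w_{i-1}+1\}$ such that $w+X_i+D$ is disjoint from $w_j+X_j+D$ for all $1\le j<i$. If there is no such integer, set $w_i$ and all later terms equal to $\infty$. Define
\[
W=\bigcup_{i\ge1,\ w_i<\infty}(w_i+X_i),\qquad Y=W+D,\qquad A=X\cup Y.
\]
The union defining $W$ is disjoint. Since $X\oplus D=\Nzero$, the sets $w+D$, $w\in W$, are pairwise disjoint as well.

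Fix integers $x\ge2$ and $m$ with $2^{m-1}\le x<2^m$, and write $J=J(x)$. Throughout this section $\Lambda$ denotes a factor $2^{O(\sqrt m)}$, with an absolute implied constant, which may change from line to line. We have
\begin{equation}\label{eq:pairs}
\sum_{i\le J}k_i=f(x),\qquad\sum_{i,j\le J}(k_i+k_j)=2f(x)J.
\end{equation}

\begin{lemma}\label{lem:pairs}
For all $i,j$, each of the sets $X_j+X_i+D+D$ and $X_j-X_i+D-D$ meets at most $(k_i+k_j)x^{1-\beta}\Lambda$ residue classes modulo $2^m$.
\end{lemma}

\begin{proof}
Let $\ell=\max\{\ell_i,\ell_j\}$. Both $X_i$ and $X_j$ lie in $\B(V_\beta\cap[0,\ell))$, which has at most $2(k_i+k_j)$ elements by \eqref{eq:li}. By Lemma~\ref{lem:digits}, the set $X_j\pm X_i$ meets at most $(k_i+k_j)\Lambda$ classes, and $D\pm D$ meets at most $x^{1-\beta}\Lambda$ classes.
\end{proof}

\begin{lemma}\label{lem:mismatch}
We have $W(n)\ne f(n)$ for at most $x^{1-\beta}f(x)J\Lambda$ integers $0\le n\le x$.
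\end{lemma}

\begin{proof}
If $W(n)\ne f(n)$, then for some $i\le J$ either $u_i\le n\le w_i$ or $w_i<n<w_i+2^{\ell_i}$. Indeed, otherwise $w_i+X_i$ lies in $[0,n]$ when $u_i\le n$ and is disjoint from $[0,n]$ when $u_i>n$.

In the first case, take $i$ minimal. Then $w_{i-1}<n$. By the definition of $w_i$, either $n=w_i$ or
\[
n\in w_j+X_j-X_i+D-D\qquad\text{for some }1\le j<i.
\]
By Lemma~\ref{lem:pairs} and \eqref{eq:pairs}, there are at most $x^{1-\beta}f(x)J\Lambda$ such $n\le x$.

In the second case, a given $i$ accounts for at most $2^\ell$ integers $n\le x$, where $\ell=\min\{\ell_i,m\}$. By \eqref{eq:li} we have $2^{\beta\ell}\le k_i\Lambda$, and hence $2^\ell\le k_ix^{1-\beta}\Lambda$. Summing over $i\le J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
Lemma~\ref{lem:digits} gives $(X+X)(x)\le x^\beta\Lambda$. Every element of $(Y+Y)\cap[0,x]$ lies in $w_i+w_j+X_i+X_j+D+D$ for some $i,j\le J$. Hence $(Y+Y)(x)\le x^{1-\beta}f(x)J\Lambda$, by Lemma~\ref{lem:pairs} and \eqref{eq:pairs}. The theorem follows from Lemmas~\ref{lem:tiling} and~\ref{lem:mismatch}.
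\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

Let $M=f(N)$. The theorem is trivial if $M=0$ or $M>N$, so assume that $1\le M\le N$. For $1\le j\le M$, let $u_j$ now be the least $n$ with $f(n)\ge j$. Then
\[
f(n)=|\{j:u_j\le n\}|\qquad(0\le n\le N).
\]
Let $L$ be the power of $2$ with $4M\le L<8M$, and put
\[
H=\lceil\sqrt{NM}\rceil,\qquad K=4\lceil\log_2(2N)\rceil,\qquad T=K\log_2L.
\]
Note that $M\le H\le N$ and $T\ll(\log N)^2$. If $H<TL$, then $N\le H^2/M<8TH$ and any set $A$ will do. We therefore assume that $H\ge TL$.

The first lemma shows that a separated set is well distributed modulo a random integer.

\begin{lemma}\label{lem:variance}
Let $0<\eta\le1/2$, and let $Z$ be a set of at most $M$ real numbers in $[0,N]$, any two of which differ by at least $\eta H/2$. Let $Q$ be a uniformly random integer in $[H,2H)$, and let $\nu(\theta)$ be the number of $z\in Z$ with $z/Q\in[\theta,\theta+\eta)$ modulo $1$. Then
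\[
\mathbb E\int_0^1\bigl(\nu(\theta)-\eta|Z|\bigr)^2\,d\theta\ll\eta|Z|\log N.
\]
\end{lemma}

\begin{proof}
Let $\varphi(y)=\max\{\eta-\|y\|,0\}$. This function has mean $\eta^2$, and the integral in the lemma equals
\[
\sum_{z,z'\in Z}\Bigl(\varphi\Bigl(\frac{z-z'}Q\Bigr)-\eta^2\Bigr).
\]
The diagonal terms contribute at most $\eta|Z|$. Let $0<d\le N$. The function $t\mapsto\varphi(d/t)$ has total variation $O(\eta N/H)$ on $[H,2H]$. Replacing the average over $Q$ by an integral therefore costs $O(\eta N/H^2)=O(\eta/M)$. Substituting $y=d/t$, we get
\[
\mathbb E\,\varphi(d/Q)-\eta^2=\int_{d/(2H)}^{d/H}\bigl(\varphi(y)-\eta^2\bigr)\frac{d}{Hy^2}\,dy+O(\eta/M).
\]
The integral of $\varphi-\eta^2$ over any interval is at most $\eta^2$ in absolute value. The weight $d/(Hy^2)$ is decreasing and at most $4H/d$ on the range of integration. By the second mean value theorem, the right-hand side is $O(\eta^2H/d+\eta/M)$.

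For fixed $z$, the $i$th nearest point of $Z$ on either side is at distance at least $i\eta H/2$. Hence the terms with $z'\ne z$ contribute $O(\sum_{i\le M}(\eta/i+\eta/M))=O(\eta\log N)$ in expectation. Summing over $z$ proves the lemma.
\end{proof}

From now on $q$ runs over the powers of $2$ with $4\le q\le L$. A \emph{$q$-cell} is a real interval $[iH/q,(i+1)H/q)$ with $i\in\Nzero$. A \emph{$q$-arc} is one of the $q$ arcs $[a/q,(a+1)/q)$ of $\mathbb R/\mathbb Z$.

\begin{lemma}\label{lem:cells}
There are an integer $Q\in[H,2H)$ and, for each $q$, a family of $b_q$ \emph{bad} $q$-cells such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $b_4=0$ and $\sum_qb_q/q\ll(\log N)^3$.
\item For each $q$-arc, there are at most $KL/q$ indices $j$ such that $u_j/Q$ lies in this arc and $u_j$ lies in no bad $q$-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q=4$, statement (b) holds without bad cells, since $M\le L/4$. Let $q\ge8$, and choose $Q$ at random as in Lemma~\ref{lem:variance}. For a power of two $\mu$ with $1\le\mu\le M$, let $Z$ be the set of left endpoints of the $q$-cells that contain $u_j$ for at least $\mu$ and fewer than $2\mu$ indices $j$. This set does not depend on $Q$, and $|Z|\le M/\mu$. Put $\lambda=M/(q\mu)$. Declare the cell with left endpoint $z\in Z$ bad if the $q$-arc containing $z/Q$ contains $z'/Q$ for more than $4\lambda$ points $z'\in Z$.

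Apply Lemma~\ref{lem:variance} with $\eta=2/q$, noting that $\eta|Z|\le2\lambda$. Suppose that the arc $[a/q,(a+1)/q)$ contains $c>4\lambda$ of the points $z'/Q$. For all $\theta\in((a-1)/q,a/q]$ we then have $\nu(\theta)\ge c$, and so
\[
\bigl(\nu(\theta)-\eta|Z|\bigr)^2\ge c^2/4\ge\lambda c.
\]
These ranges of $\theta$ are disjoint for different arcs. Thus the number of bad cells belonging to $q$ and $\mu$ is at most $q/\lambda$ times the integral in Lemma~\ref{lem:variance}, and its expectation is $O(q\log N)$. There are $O(\log N)$ choices for each of $\mu$ and $q$, so some $Q$ satisfies (a).

If $u_j$ lies in the $q$-cell with left endpoint $z$, then $0\le u_j/Q-z/Q<1/q$. So $z/Q$ lies in the same $q$-arc as $u_j/Q$ or in the preceding one. Each $\mu$ therefore contributes at most $2\cdot4\lambda\cdot2\mu=16M/q\le4L/q$ indices to the count in (b). There are at most $\log_2(2N)$ values of $\mu$, and (b) follows.
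\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $Q$ and the bad cells as in Lemma~\ref{lem:cells}. Define the \emph{level} of an index $j$ to be the largest $q$ such that $u_j$ lies in no bad $q$-cell. To each level assign $K$ of the offsets $0,1,\ldots,T-1$, using disjoint sets of offsets for different levels.

Suppose that $j$ has level $q$, and let $a$ be the integer with $u_j\in[aQ/q,(a+1)Q/q)$. Choose an integer $t_j\in[aL/q,(a+1)L/q)$ and an offset $\tau_j$ assigned to level $q$. For a given level and a given class of $a$ modulo $q$, there are $KL/q$ available pairs $(t_j\bmod L,\tau_j)$. By Lemma~\ref{lem:cells}(b), we can make all $M$ pairs distinct. Put
\[
w_j=\lceil t_jQ/L\rceil+\tau_j,\qquad W=\{w_1,\ldots,w_M\}.
\]
Since $Q/L\ge T$, we have $w_j\in[t_jQ/L,(t_j+1)Q/L)$. It follows that the $w_j$ are distinct modulo $Q$, and that $|w_j-u_j|<Q/q<2H/q$ when $j$ has level $q$.

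Apply Lemma~\ref{lem:tiling} with $X=\{0,1,\ldots,Q-1\}$ and $D=Q\Nzero$. Then $|X+X|<4H$, and
\[
Y+Y\subseteq\{\lceil tQ/L\rceil+\tau:t\in\Nzero,\ 0\le\tau<2T\}.
\]
Hence $(Y+Y)(N)\le2T(NL/Q+1)\ll TH$.

If $n\le N$ and $W(n)\ne f(n)$, then $n$ lies between $u_j$ and $w_j$ for some $j$. The indices of level $L$ account for $O(MH/L)=O(H)$ such integers. If $j$ has level $q<L$, then $u_j$ lies in a bad $2q$-cell, and $n$ is within distance $2H/q$ of this cell. By Lemma~\ref{lem:cells}(a), these indices account for
\[
O\Bigl(\sum_{q<L}b_{2q}H/q\Bigr)=O\bigl(H(\log N)^3\bigr)
\]
integers. Altogether $E(N)\ll H(\log N)^3$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We use the parity observation of Dirac~\cite{Dirac}: the number $r_1(A,2a)$ is odd for every $a\in A$. It gives
\begin{equation}\label{eq:parity}
E(2x)\ge A(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
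Suppose that $E(4N)<N/2$. Then more than $N/2$ integers in $[N,2N]$ lie outside $E$, and so
\[
A(2N)^2\ge\sum_{N\le n\le2N}r_1(A,n)\ge Nf(N).
\]
Now apply \eqref{eq:parity}.
\end{proof}

This argument uses only that $r_1(A,n)$ is even and at least $2f(n)$ outside $E$. It therefore also applies to the condition $|r_1(A,n)-(2f(n)+1)|=1$. Thus the exponent $1/2$ is optimal in the formulation of Kuang and Wang as well.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(ii)}]
Choose $0<c<1$ and positive integers $N_1<N_2<\cdots$ with $g(N_k)\ge cN_k$ and $N_{k+1}/N_k\to\infty$. Let $f(n)=0$ for $n<N_1$, and $f(n)=\lfloor cN_k\rfloor$ for $N_k\le n<N_{k+1}$.

Suppose that $r_1(A,n)=2f(n)+o(n)$ along a set of density $1$, and let $N=N_k$ with $k\to\infty$. Since $r_1(A,n)\le n+1$ and $f(n)\le n$, we have
\[
\sum_{n\le2N}|r_1(A,n)-2f(n)|=o(N^2).
\]
As $f(N-1)=o(N)$, this gives $\sum_{n<N}r_1(A,n)=o(N^2)$, and hence $|A\cap[0,N/2)|=o(N)$. In a representation of an integer in $[N,(1+c)N]$, either one summand is less than $N/2$ or both lie in $[N/2,N/2+cN]$. Therefore
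\[
\sum_{N\le n\le(1+c)N}r_1(A,n)\le c^2N^2+o(N^2).
\]
The corresponding sum of $2f(n)$ is $2c^2N^2+o(N^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(iii)}]
Let $N_1=4$ and $N_{k+1}=2^{N_k}$. Put $f(n)=1$ for $n<4$, and $f(n)=\sqrt{N_k}$ for $N_k\le n<N_{k+1}$. Suppose that $E(x)\le x^{1/2+o(1)}f(x)^\theta$ with $0\le\theta<1$, and let $N=N_k$ with $k\to\infty$. Since $f(N-1)\le\log_2N$ and $f(3N)=\sqrt N$, we have
\begin{equation}\label{eq:assume}
E(N-1)\le N^{1/2+o(1)},\qquad E(3N)\le N^{(1+\theta)/2+o(1)}=o(N).
\end{equation}
Let $P=A\cap[0,N/4)$. Almost all integers below $N/4$ lie in $P+P$, so $|P|\gg\sqrt N$. Count the pairs in $P\times(A\cap[0,3N/4])$ according to their sum, which is less than $N$. A sum in $E$ occurs at most $|P|$ times, and any other sum occurs at most $2\log_2N$ times. Thus
\[
A(3N/4)\le E(N-1)+\frac{2N\log_2N}{|P|}\le N^{1/2+o(1)}.
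\]
Every representation of an integer $n\le3N/2$ has a summand at most $3N/4$. By \eqref{eq:assume},
\[
N^{3/2}\ll\sum_{N\le n\le3N/2}r_1(A,n)\le2A(3N/4)A(3N/2).
\]
Hence $A(3N/2)\ge N^{1-o(1)}$. By \eqref{eq:parity} we obtain $E(3N)\ge N^{1-o(1)}$, which contradicts \eqref{eq:assume}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{deBruijn}
N.~G. de Bruijn, On number systems, \emph{Nieuw Arch. Wisk.} (3) 4 (1956), 15--17.

\bibitem{ChenTang}
Y.-G. Chen and M. Tang, On a generalization of a theorem of S\'ark\"ozy and S\'os, \emph{European J. Combin.} 54 (2016), 201--206.

\bibitem{Dirac}
G.~A. Dirac, Note on a problem in additive number theory, \emph{J. London Math. Soc.} 26 (1951), 312--313.

\bibitem{Erdos1992}
P. Erd\H{o}s, Some of my forgotten problems in number theory, \emph{Hardy--Ramanujan J.} 15 (1992), 34--50.

\bibitem{ErdosFreud}
P. Erd\H{o}s and R. Freud, On sums of a Sidon-sequence, \emph{J. Number Theory} 38 (1991), 196--205.

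\bibitem{ErdosFuchs}
P. Erd\H{o}s and W.~H.~J. Fuchs, On a problem of additive number theory, \emph{J. London Math. Soc.} 31 (1956), 67--73.

\bibitem{ErdosSarkozy}
P. Erd\H{o}s and A. S\'ark\"ozy, Problems and results on additive properties of general sequences. I, \emph{Pacific J. Math.} 118 (1985), 347--357.

\bibitem{ErdosTuran}
P. Erd\H{o}s and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, \emph{J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{FKNS}
J.-H. Fang, S.~Z. Kiss, W. Niu and C. S\'andor, On S\'ark\"ozy--S\'os theorem related to representation functions, arXiv:2607.03336 (2026).

\bibitem{KuangWang}
P. Kuang and Y. Wang, Solutions to two problems of S\'ark\"ozy and S\'os on additive representation functions, arXiv:2607.16613 (2026).

\bibitem{PPR}
A. Pagh, R. Pagh and M. Ru\v{z}i\'c, Linear probing with constant independence, \emph{SIAM J. Comput.} 39 (2009), 1107--1120.

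\bibitem{SarkozySos}
A. S\'ark\"ozy and V.~T. S\'os, On additive representation functions, in: \emph{The Mathematics of Paul Erd\H{o}s I}, Algorithms Combin. 13, Springer, Berlin, 1997, pp.~129--150.

\end{thebibliography}

\end{document}
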